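\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\title[Microscopic solutions of the Boltzmann--Enskog equation]{A short proof of the series representation for microscopic solutions of the Boltzmann--Enskog equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pulvirenti, Simonella and Trushechkin states that the empirical measure of $N$ hard spheres is a series solution of the Boltzmann--Enskog equation. We give a short proof, which consists in checking that the two sides of the identity obey the same jump rule. No semigroup property is needed. The terms are those of the original series, collected in an order that makes the sum finite. The identity then holds in every order whenever the series converges absolutely. Some prescription of this kind is necessary: for six spheres the series, ordered by the number of nodes, can diverge.
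\end{abstract}

\maketitle

\section{Introduction}

For a gas of hard spheres of diameter $a>0$, the Boltzmann--Enskog equation reads
\begin{equation}\label{eq:be}
\begin{split}
(\partial_t+v\cdot\nabla_x)&f(x,v,t)=\lambda\int_{\mathbb R^3\times S^2}dv_1\,d\omega\,[(v-v_1)\cdot\omega]_+\\
&\times\big\{f(x,v',t)f(x-a\omega,v_1',t)-f(x,v,t)f(x+a\omega,v_1,t)\big\}.
\end{split}
\end{equation}
Here $f$ is the density of spheres with position $x\in\mathbb R^3$ and velocity $v\in\mathbb R^3$, the constant $\lambda>0$ sets the collision rate, and
\begin{equation}\label{eq:coll}
v'=v-\omega[\omega\cdot(v-v_1)],\qquad v_1'=v_1+\omega[\omega\cdot(v-v_1)].
\end{equation}

Regular solutions of \eqref{eq:be} evolve irreversibly. Nevertheless, Bogolyubov \cite{Bog} noticed that for $\lambda=Na^2$ the equation is formally satisfied by
\begin{equation}\label{eq:emp}
\mu_t=\frac1N\sum_{i=1}^N\delta_{z_i(t)},
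\end{equation}
where $z_i(t)=(x_i(t),v_i(t))$ are the trajectories of $N$ hard spheres starting from $\mathbf z^0=(z_1^0,\dots,z_N^0)$. These trajectories exist for almost every non-overlapping $\mathbf z^0$ \cite{Ale}, and \eqref{eq:emp} is called a microscopic solution.

The collision integral has no direct meaning on Dirac masses. Trushechkin \cite{Tru1,Tru2} justified Bogolyubov's observation by regularization. Pulvirenti and Simonella \cite{PS} proved that the empirical marginals satisfy the BBGKY hierarchy in series form, and found that the analogous series for \eqref{eq:be} is ambiguous. The three authors then removed the ambiguity in \cite{PST}, using partially ordered trees and a separation of collision times. Their main result \cite[Theorem 4.1]{PST} is that \eqref{eq:emp} equals the resulting series, formula \eqref{eq:series} below. Its proof divides time into short intervals, adapted to the dynamics and to that of the subsystems of $N-1$ spheres. The series is computed on each interval, and the intervals are joined by a semigroup property, obtained by substituting the series into itself.

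Here we give a direct proof. Cutting each tree at the last node of its root shows that the series obeys a quadratic jump rule. The hard spheres obey the same rule, hence the two coincide. We need neither the semigroup property, nor the adapted partition, nor any assumption on subsystems.

One point of the statement has to be corrected. In \cite{PST} the series is ordered by the number $n$ of nodes, and it is asserted to have finitely many non-zero terms \cite[Remark 4]{PST}. This fails already for three spheres, and for six spheres the sum over $n$ can diverge. Read as a claim of ordinary convergence in $n$ for all data, the theorem is therefore false. We prove the identity for all the data and times admitted in \cite{PST}, with exactly the same terms, summed in a fixed order which does not depend on the data. The identity with the sum over $n$ follows whenever the series is finite or absolutely convergent.

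The ingredients have known origins. The jump rule for hard spheres is Bogolyubov's observation, and it is also the first-order computation of \cite{PST}. Cutting a tree at the root is the usual recursion for Wild sums and McKean trees \cite{Wil,McK}. Our order of summation uses clusters of colliding particles, as do the expansions of \cite{BGSS}. The divergent example is modelled on the inelastic collapse of three particles \cite{ZK}.

Section \ref{sec:series} recalls the definition of the series and fixes the order of summation. Section \ref{sec:hist} rewrites its terms for empirical data. The theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:div}, which is not used in the proof, discusses the sum over $n$ and contains the example.

\section{The regularized tree expansion}\label{sec:series}

\subsection{Trees and forward flow}

A \emph{line} is a free trajectory $\ell(s)=(x+vs,v)$, $s\in\mathbb R$. Two lines $\ell,\ell'$ \emph{meet} at time $s$ if
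$$
\ell(s)=(x,v),\qquad \ell'(s)=(x+a\omega,v_1),\qquad \omega\in S^2,\quad (v-v_1)\cdot\omega>0 .
$$
In this case $\ell*\ell'$ denotes the line equal to $(x,v')$ at time $s$, with $v'$ as in \eqref{eq:coll}. The squared distance between two lines is convex in time, so \emph{two lines meet at most once}. No line meets itself.

We now recall the definitions of \cite{PST}. A \emph{partially ordered tree} $\mathbf k_n\in\mathcal K_n$ is a rooted tree with $n+1$ vertices, called particles, in which the children of each particle are linearly ordered. The particles are numbered generation by generation, the root being particle $1$. The $n$ edges are called \emph{nodes}. They carry signs $\bm\sigma_n\in\{\pm\}^n$, which refer to the gain and loss parts of \eqref{eq:be}.

Given $\mathbf z_{n+1}=(z_1,\dots,z_{n+1})$, the \emph{forward flow} of $(\mathbf k_n,\bm\sigma_n)$ is the following. Particle $i$ starts on the line equal to $z_i$ at time $0$. It has to meet its children in the prescribed order and then, unless it is the root, its parent. When a parent on the line $\ell$ meets a child on the line $\ell'$, the child is removed. The parent continues on $\ell*\ell'$ if the node has sign $+$, and on $\ell$ if it has sign $-$. All other contacts are ignored. Since two lines meet at most once, these rules determine the motion, if it exists.

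For $\varepsilon\ge0$, let $A^\varepsilon_{\mathbf k_n\bm\sigma_n}(t)$ be the set of those $\mathbf z_{n+1}$ for which all $n$ meetings occur in $(0,t)$, and each meeting of a particle comes more than $\varepsilon$ after its previous meeting, if there is one. On this set, let $z_1^F(t)$ be the state of the root at time $t$. For a test function $\varphi$, put
\begin{equation}\label{eq:term}
I(\mathbf k_n,\bm\sigma_n)=\Big(\frac{\lambda}{a^2}\Big)^n\prod_{i=1}^n\sigma_i\;
\lim_{\varepsilon\to0^+}\int_{A^\varepsilon_{\mathbf k_n\bm\sigma_n}(t)}\varphi\big(z_1^F(t)\big)\,\mu_0^{\otimes(n+1)}(d\mathbf z_{n+1}).
\end{equation}
The measures $\mu_t$ form a \emph{weak series solution} of \eqref{eq:be} if, for all bounded continuous $\varphi$,
\begin{equation}\label{eq:series}
\int\varphi\,d\mu_t=\sum_{n=0}^\infty\ \sum_{\mathbf k_n\in\mathcal K_n}\ \sum_{\bm\sigma_n\in\{\pm\}^n}I(\mathbf k_n,\bm\sigma_n).
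\end{equation}
When $\mu_0$ has a density, this is the iterated Duhamel formula for \eqref{eq:be}.

\begin{remark}
As $\varepsilon\downarrow0$, the sets $A^\varepsilon$ increase to $A^0$, so the limit in \eqref{eq:term} is the integral over $A^0$. The limit is the same if the gap $\varepsilon$ is imposed only between siblings, the time ordering remaining strict. As in \cite{PST}, grazing contacts are left out. Admitting tangential contacts of lines with different velocities would add gain and loss terms which cancel for each $n$.
\end{remark}

\subsection{Order of summation}

Erasing the nodes of sign $-$ breaks a signed tree into connected components, which we call \emph{clusters}. The \emph{rank} $\rk(\mathbf k_n,\bm\sigma_n)$ is the largest number of particles in a cluster. It depends on the signed tree alone. We shall collect the terms of \eqref{eq:series} by increasing rank.

\section{Empirical initial data}\label{sec:hist}

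From now on $t>0$ is fixed, $\lambda=Na^2$ and $\mu_0=N^{-1}\sum_i\delta_{z_i^0}$.

\subsection{Histories}

A \emph{history} $h$ is a signed tree together with labels $i_1,\dots,i_{n+1}\in\{1,\dots,N\}$, repetitions allowed, such that $(z^0_{i_1},\dots,z^0_{i_{n+1}})\in A^0_{\mathbf k_n\bm\sigma_n}(t)$. We write $\sgn h=\prod_i\sigma_i$, and denote by
\begin{itemize}
\item $\tau_h$ the time of the last meeting of the root, with $\tau_h=0$ if $n=0$;
\item $\ell_h$ the line followed by the root after $\tau_h$, called the line of $h$;
\item $c_h$ the number of particles in the cluster of the root.
\end{itemize}
Since $(\lambda/a^2)^nN^{-(n+1)}=1/N$, formula \eqref{eq:term} becomes
\begin{equation}\label{eq:count}
I(\mathbf k_n,\bm\sigma_n)=\frac1N\sum_{h\text{ with tree }(\mathbf k_n,\bm\sigma_n)}\sgn h\;\varphi(\ell_h(t)).
\end{equation}

\subsection{Cutting and pruning}

Let $0<s<t$ and $\tau_h=s$. \emph{Cutting} the node of the last meeting of the root leaves two histories: $h'$, which contains the root, and $h''$. They satisfy
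\begin{equation}\label{eq:cut}
\tau_{h'}<s,\qquad\tau_{h''}<s,\qquad \ell_{h'}\text{ and }\ell_{h''}\text{ meet at time }s.
\end{equation}
Conversely, any two histories satisfying \eqref{eq:cut} can be joined by a node of either sign, because the forward flow imposes no other condition between the two subtrees. Thus the histories with $\tau_h=s$ are in bijection with the triples $(h',h'',\sigma)$ satisfying \eqref{eq:cut}. Moreover
\begin{equation}\label{eq:rules}
\begin{gathered}
\sgn h=\sigma\,\sgn h'\,\sgn h'',\qquad \rk h=\max\{\rk h',\rk h'',c_h\},\\
(\ell_h,c_h)=
\begin{cases}
(\ell_{h'}*\ell_{h''},\,c_{h'}+c_{h''}),&\sigma=+,\\
(\ell_{h'},\,c_{h'}),&\sigma=-.
\end{cases}
\end{gathered}
\end{equation}

\emph{Pruning} a history means deleting all particles outside the cluster of the root. A node of sign $-$ does not deflect the parent, so the result is a history with the same line.

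\begin{proposition}\label{prop:finite}
For each $m\ge1$ there are finitely many histories of rank at most $m$.
\end{proposition}

\begin{proof}
By pruning, the line of such a history is the line of a history with at most $m$ particles. Hence only finitely many lines occur. Cutting does not increase the rank and two lines meet at most once, so $\tau_h$ takes finitely many values. There are $N$ histories with $\tau_h=0$, and any other is determined by a sign and two histories with smaller $\tau$. Induction over the values of $\tau_h$ gives the claim.
\end{proof}

\section{Microscopic solutions}

\subsection{Main result}\label{sec:main}

We assume that the initial distances between the centres exceed $a$, that the spheres undergo a finite number $M$ of collisions in $(0,t)$, and that no sphere collides with two others at once. These conditions follow from the hypotheses of \cite{PST}, namely that every subsystem has a well-defined motion without grazing collisions and that the full system has no simultaneous collisions. We take the velocities left-continuous, so no value of $t$ has to be excluded.

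\begin{theorem}\label{th}
Let $\lambda=Na^2$, let $\mu_t$ be the empirical measure \eqref{eq:emp}, and let $\varphi$ be a bounded Borel function. For each $m$, only finitely many terms \eqref{eq:term} of rank at most $m$ are non-zero, and
\begin{equation}\label{eq:main}
\int\varphi\,d\mu_t=\sum_{\substack{n,\mathbf k_n,\bm\sigma_n:\\ \rk(\mathbf k_n,\bm\sigma_n)\le m}}I(\mathbf k_n,\bm\sigma_n)
\qquad\text{for all }m\ge2^M.
\end{equation}
Thus $\mu_t$ is a weak series solution of the Boltzmann--Enskog equation, the terms of \eqref{eq:series} being collected by rank. If $\sum|I(\mathbf k_n,\bm\sigma_n)|<\infty$, in particular if only finitely many terms are non-zero, then \eqref{eq:series} holds in every order of summation.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{eq:count} and Proposition \ref{prop:finite}. Fix $m\ge2^M$.

Give each sphere a counter, initially equal to $1$. At a collision, replace the counters of both partners by their sum. The largest counter at most doubles at each collision, so no counter exceeds $m$. Let $\ell_{i,s}$ and $c_{i,s}$ be the line and the counter of sphere $i$ just before time $s$. For $0<s\le t$ we compare two finitely supported signed measures on pairs (line, integer):
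$$
\nu_s=\sum_{h:\ \rk h\le m,\ \tau_h<s}\sgn h\;\delta_{(\ell_h,c_h)},
\qquad
\rho_s=\sum_{i=1}^N\delta_{(\ell_{i,s},c_{i,s})}.
$$
For any such measure $\nu$, put
$$
Q_s(\nu)=\sum_{\substack{(\ell,c),\,(\ell',c'):\\ \ell,\ell'\text{ meet at time }s}}
\nu(\ell,c)\,\nu(\ell',c')\,
\Big[\mathbf 1_{\{c+c'\le m\}}\,\delta_{(\ell*\ell',\,c+c')}-\delta_{(\ell,c)}\Big].
$$

Let $0<s<t$. The jump $\nu_{s+0}-\nu_s$ is the contribution of the histories with $\tau_h=s$. Writing them as triples $(h',h'',\pm)$ and using \eqref{eq:cut} and \eqref{eq:rules}, we get
\begin{equation}\label{eq:jump1}
\nu_{s+0}=\nu_s+Q_s(\nu_s).
\end{equation}

The lines $\ell_{i,s}$ and $\ell_{j,s}$ meet at time $s$ exactly when spheres $i$ and $j$ collide at that time. In that case $j$ is the only partner of $i$, we have $c_{i,s}+c_{j,s}\le m$, and the collision replaces $(\ell_{i,s},c_{i,s})$ by $(\ell_{i,s}*\ell_{j,s},\,c_{i,s}+c_{j,s})$. Summing over ordered pairs $(i,j)$, we get
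\begin{equation}\label{eq:jump2}
\rho_{s+0}=\rho_s+Q_s(\rho_s).
\end{equation}

Both $\nu_s$ and $\rho_s$ are left-continuous step functions of $s$ with finitely many jumps. For small $s$ they agree, since both consist of the $N$ initial lines with the integer $1$. By \eqref{eq:jump1} and \eqref{eq:jump2}, equality is preserved across each jump. Hence $\nu_t=\rho_t$. Integrating the function $(\ell,c)\mapsto\varphi(\ell(t))/N$ and using \eqref{eq:count}, we obtain \eqref{eq:main}.

Finally, every signed tree has finite rank. If the series converges absolutely, its sum in any order is therefore the limit of \eqref{eq:main} as $m\to\infty$.
\end{proof}

\begin{remark}\label{rem:eps}
Alternatively, one may keep the order in $n$ and take the limit $\varepsilon\to0^+$ after the sum. Let $E$ be the finite set of times at which two of the lines followed by the spheres meet, and let $\varepsilon>0$ be smaller than all gaps in $E$. Histories with configuration in $A^\varepsilon$ are finite in number, since repeated cutting ends after at most $1+t/\varepsilon$ rounds. Define $\nu_s$ with these histories, drop the counters and the indicator, and extend $\nu_s$ and $\rho_s$ to $s\le0$ by their initial value. Cutting now gives $\nu_{s+0}=\nu_s+Q_s(\nu_{s-\varepsilon})$. The same rule holds for $\rho$, because $Q_s(\rho_{s-\varepsilon})=Q_s(\rho_s)$: both sides vanish if $s\notin E$, and $\rho_{s-\varepsilon}=\rho_s$ if $s\in E$. So $\nu_t=\rho_t$ again. Thus for each small fixed $\varepsilon$, formula \eqref{eq:series} without the limit in \eqref{eq:term} is an exact finite identity.
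\end{remark}

\subsection{Rank vs.\ number of nodes}\label{sec:div}

We now show why the order of summation has to be specified. By \eqref{eq:count}, the $n$-th term of \eqref{eq:series} is $\int\varphi\,d\Phi_n$, where
$$
\Phi_n=\frac1N\sum_{h\text{ with }n\text{ nodes}}\sgn h\;\delta_{\ell_h(t)} .
$$
Among the histories with a given line $\ell$, those with the least number $n$ of nodes have only $+$ signs, since otherwise pruning would shorten them. Hence $\Phi_n(\{\ell(t)\})\ge1/N$ for this $n$. A line is determined by its value at time $t$, so in the total variation norm
\begin{equation}\label{eq:lower}
\sum_{n\le p}\|\Phi_n\|\ \ge\ \frac1N\,\#\{\ell_h:\ h\text{ has at most }p\text{ nodes}\}.
\end{equation}
To obtain divergence it is therefore enough to produce many lines.

\begin{proposition}\label{prop:div}
There are a configuration of $N=6$ spheres satisfying the hypotheses of \cite{PST} and a time $H$ with the following property. For every $t\ge H$ there is a bounded continuous $\varphi$ for which the sequence $\int\varphi\,d\Phi_n$ is unbounded.
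\end{proposition}

\begin{proof}
By scaling we take $a=1$. We write positions as $(x^1,x^2,x^3)$.

\emph{Step 1: infinitely many histories for three spheres.}
We work in the plane $x^3=0$, and let one particle bounce between copies of two spheres at rest. Let $\alpha=\arccos(4/5)$ and fix $\theta_1\in(\alpha,\pi/4)$. Define $\theta_{j+1}\in(\alpha,\theta_j)$ by
\begin{equation}\label{eq:rec}
\gamma_j:=\cos(\theta_j+\theta_{j+1})=2\cos\alpha\cos\theta_j-1 .
\end{equation}
This is possible because the right-hand side lies strictly between $\cos2\theta_j$ and $\cos(\theta_j+\alpha)$. With $d_j=\theta_j-\alpha$, equation \eqref{eq:rec} reads
$$
\cos(\theta_j+\alpha)-\cos(\theta_j+\theta_{j+1})=1-\cos d_j .
$$
The sine is at least $24/25$ on $[2\alpha,\pi/2]$, so $d_{j+1}\le d_j^2$. Since $d_1<1$, we get $d_j\to0$. Also $0<\gamma_j<\cos2\alpha=7/25$ and $\gamma_j\to7/25$. Set
\begin{gather*}
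P_j=\big((-1)^j\tfrac45,\,-\tfrac35\big),\qquad
e_j=\big((-1)^{j+1}\cos\theta_j,\ \sin\theta_j\big),\\
q_j=P_j+e_j,\qquad
u_j=\big((-1)^{j+1}\sin\theta_j,\ -\cos\theta_j\big).
\end{gather*}
Then $e_j$ and $u_j$ are orthonormal and $|q_j|\le d_j$. Direct computation, using \eqref{eq:rec} for the first identity, gives
\begin{equation}\label{eq:geom}
(q_{j+1}-q_j)\cdot e_j=0,\qquad
u_j\cdot e_{j+1}=-\sin(\theta_j+\theta_{j+1})<0,\qquad
u_j\cdot u_{j+1}=\gamma_j .
\end{equation}
The second coordinate of $q_{j+1}-q_j$ is negative, so this vector is a positive multiple of $u_j$. Choose $s_1>0$ and put
$$
w_1=\cos\theta_1,\qquad w_{j+1}=\gamma_jw_j,\qquad s_{j+1}=s_j+|q_{j+1}-q_j|/w_j .
$$
Since $s_{j+1}-s_j\le2d_j/w_j$, the ratio test shows that $s_j$ increases to a finite limit $T$.

Place spheres $A$ and $C$ at rest at $P_1$ and $P_2$. Start sphere $B$ on the line $b_0$ which has velocity $(0,-1)$ and passes through $q_1$ at time $s_1$. The initial distances exceed $1$. For $j\ge1$, let $b_j$ be the line with velocity $w_ju_j$ passing through $q_j$ at time $s_j$, and let $p_j$ be the line at rest at $P_j$. Then $b_{j-1}$ meets $p_j$ at time $s_j$ and $b_{j-1}*p_j=b_j$. This is immediate for $j=1$ and follows from \eqref{eq:geom} for $j\ge2$. Hence, for $t>T$, each $b_j$ is the line of a history with $j$ nodes. Its root is $B$, the children of the root are labelled $A,C,A,\dots$, and all signs are $+$. In particular, for $\varphi=1$ infinitely many terms \eqref{eq:term} are non-zero.

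The lines $b_j$ and $b_{j+1}$, $j\ge1$, are both at $q_{j+1}$ at time $s_{j+1}$, and their second coordinates decrease at the rates $w_j\cos\theta_j>w_{j+1}\cos\theta_{j+1}$. So at any time after $T$ the second coordinate of $b_j$ is strictly increasing in $j$, and \emph{the positions of $b_1,b_2,\dots$ are pairwise distinct}.

\emph{Step 2: the true motion of the three spheres.}
At time $s_1$, sphere $B$ hits $A$, which acquires the velocity $-e_1\sin\theta_1$. At time $s_2$ it hits $C$, which acquires a velocity directed along $-e_2$. There is no further contact. Indeed, $B$ and $C$ have just collided, and $A$ and $C$ move apart in the first coordinate. The quantity $(x_B-x_A)\cdot e_1$ equals $1$ at time $s_1$, and then grows at a rate at least $\sin\theta_1-w_2>3/5-7/25$.

The subsystem $\{A,B\}$ has only the first of these collisions. The subsystem $\{B,C\}$ has one collision, with impact parameter $8/5-\cos\theta_1\in(0,1)$. The other subsystems have none. Thus no subsystem has a grazing collision. In each of them, every sphere either rests at $P_1$ or $P_2$, or ends with a negative second velocity component. So there is a time after which, in every subsystem, all centres lie in $\{x^2\le-3/5\}$.

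\emph{Step 3: six spheres.}
Build a second triple in the same way, with its first collision later than $s_2$. Reflect it by $x^2\mapsto-x^2$, lift it to the plane $x^3=H$, and add $(0,0,-1)$ to its velocities. By Galilean invariance, Steps 1 and 2 apply to it in the moving plane $x^3=H-s$, and give lines $\tilde b_l$ and a time $\tilde T$. Choose $H$ so that $H-1$ exceeds $T$, $\tilde T$ and the times found in Step 2 for both triples.

Before time $H-1$ the two planes are more than $1$ apart. From that time on, in any subsystem, the two triples lie in $\{x^2\le-3/5\}$ and $\{x^2\ge3/5\}$ respectively. So spheres of different triples never touch, and the hypotheses of \cite{PST} hold.

\emph{Step 4: counting lines.}
At time $H$ the positions of $b_j$ and $\tilde b_l$ tend to the origin as $j,l\to\infty$. For all large $j$ and $l$, their distance is therefore less than $1$ at time $H$, while it is greater than $1$ before time $H-1$. Hence they meet at some time $s\in[H-1,H)$, and the third component of $\omega$ is $H-s>0$. For $t\ge H$, the line $b_j*\tilde b_l$ is thus the line of a history with $j+l+1$ nodes.

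This line determines $(j,l)$. Its third velocity component is non-zero, so $s$ is the only time at which it lies in the plane $x^3=0$. Its position $x$ at that time determines $j$, by Step 1. The velocity of $b_j$ minus that of $b_j*\tilde b_l$ is a positive multiple of $\omega$, which determines $\omega$. Finally, the position $x+\omega$ of $\tilde b_l$ determines $l$, again by Step 1.

Taking $J\le j,l\le2J$ with $J$ large, we deduce from \eqref{eq:lower} that
$$
\sum_{n\le4J+1}\|\Phi_n\|\ge J^2/6 .
$$
Hence $\sup_n\|\Phi_n\|=\infty$. The uniform boundedness principle on $C_0(\mathbb R^6)$ provides the required $\varphi$.
\end{proof}

\begin{remark}
The proof of the semigroup property \cite[Proposition 2]{PST} substitutes one series into another and regroups the result by the total number of nodes. This is legitimate under absolute convergence. The example shows that it is not legitimate for all empirical data.
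\end{remark}

\subsection{Conclusions}

The series representation of microscopic solutions rests on a single quadratic jump rule, shared by the signed histories and by the hard spheres. The histories which do not describe the true motion cancel, but they may be infinite in number, and the cancellations link different values of $n$. They take place within finite sums if the terms are collected by rank (Theorem \ref{th}), or if the time separation is removed after the summation (Remark \ref{rem:eps}).

\end{document}
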